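\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\widetilde{\mathrm{Gr}}}
\newcommand{\wi}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{On the separation cut-off profile for Brownian motions\\ on high dimensional symmetric spaces of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
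We prove that Brownian motion has a cut-off in separation, with an explicit location and a Gumbel profile, along every sequence of irreducible simply connected compact symmetric spaces whose dimension diverges. Among these spaces, only those of rank one had been treated. The main tool is a dual death process on Young diagrams. We also show that curvature alone cannot explain the phenomenon: there are convex hypersurfaces with Ricci curvature at least $1$ and diverging mixing times, hence with a cut-off in total variation, which have no cut-off in separation.
\end{abstract}

{\small\noindent\textbf{Keywords:} symmetric spaces, separation discrepancy, cut-off profile, intertwining, Jack polynomials, Ricci curvature.

\noindent\textbf{MSC2020:} primary: 58J35, secondary: 58J65, 60J60, 53C35, 37A25.}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$. By Brownian motion we mean the diffusion generated by the Laplacian $\Delta$. Denote by $\lambda$ its spectral gap and by $p_t$ its transition density with respect to the uniform probability. The separation discrepancy at time $t>0$ is
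\[
\fs_M(t):=1-\min_{x,y\in M}p_t(x,y).
\]
On a homogeneous space the starting point $x$ may be fixed, and we then call it $o$.

In total variation, abrupt convergence in high dimension is well understood. It was established by Saloff-Coste \cite{SC} for spheres and by M\'eliot \cite{Me} for the classical compact symmetric spaces. Salez \cite{Sa} then proved it for all manifolds with non-negative Ricci curvature under the product condition, which asks that $\lambda$ times the mixing time diverges. Separation requires pointwise lower bounds on $p_t$, and much less is known. Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} obtained a cut-off at time $\ln(d)/d$ on the sphere $\mathbb S^d$, and later studied rotationally symmetric manifolds \cite{ACM2}. B\'en\'efice and Coulibaly-Pasquier \cite{BC} added the projective spaces and found the window $1/d$. Coulibaly-Pasquier \cite{C} computed a Gumbel profile for spheres, projective spaces and products of circles. These separation results all rest on a reduction to one-dimensional diffusions, which is not available for matrix groups or Grassmannians.

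Our first purpose is to remove the restriction on the rank. For $k\le n/2$ and $\beta=1,2,4$, let $\Gr_\beta(k,n)$ be the Grassmannian of $k$-planes in $\RR^n$, $\mathbb C^n$, $\mathbb H^n$ respectively, and let $\oGr(k,n)$ be that of oriented $k$-planes in $\RR^n$. Define $\kappa$ by
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c}
M&\kappa\\\hline
\mathbb S^d&1\\
\Gr_\beta(k,n),\quad\text{and }\oGr(k,n)\text{ with }k\ge3& n^2/(2(n-k)^2)\\
\oGr(2,n)&\ln(n)/2\\
SU(n),\ SO(n),\ Spin(n),\ Sp(n)&2\\
SU(n)/SO(n),\ SU(2n)/Sp(n),\ Sp(n)/U(n),\ SO(2n)/U(n)&2
\end{array}
\end{equation}
By Cartan's classification \cite{He1}, this list contains all irreducible simply connected compact symmetric spaces of large dimension. It also contains $SO(n)$ and $\Gr_1(k,n)$, and thus all the families of \cite{Me}.

\begin{theo}\label{main}
Along any sequence of spaces from \eqref{list} with $d\to\infty$, we have for any $r\in\RR$,
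\[
\fs_M\Big(\frac{\ln(\kappa d)+r}{\lambda}\Big)\longrightarrow 1-\exp(-e^{-r}).
\]
\end{theo}

So the cut-off time is always equivalent to $\ln(d)/\lambda$ and the window is exactly of order $1/\lambda$. No relation between $k$ and $n$ is assumed. The complex quadrics $\oGr(2,n)$ are the only spaces of the list showing an additional delay, equivalent to $\ln\ln(d)/\lambda$.

For most families we also get an error term (Proposition \ref{rate}). On the unit sphere it reads, with a universal constant $C$,
\begin{equation}\label{sphere}
\sup_{t>0}\Big|\fs_{\mathbb S^d}(t)-1+(1-e^{-dt})^{d+1}\Big|\le C\,\frac{\ln d}{d},\qquad d\ge2,
\end{equation}
which makes the limit of \cite{C} quantitative.

In view of Theorem \ref{main} and of \cite{Sa}, it is tempting to believe that non-negative curvature and the product condition always imply a cut-off in separation. This is false, even for positively curved metrics on spheres.

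\begin{theo}\label{counter}
There is $\eta>0$ with the following property. For any continuous non-increasing $F:[1,1+\eta]\to[0,1)$, there are smooth closed strictly convex Euclidean hypersurfaces $M_n$ with Ricci curvature at least $1$, and times $T_n\to\infty$, such that
\[
\forall\,u\in[1,1+\eta],\qquad \fs_{M_n}(uT_n)\longrightarrow F(u).
\]
\end{theo}

Take $F\equiv1/2$, so that there is no cut-off in separation. By reversibility, $\fs_M(2t)$ is at most four times the worst-case total variation distance at time $t$, so the total variation mixing times diverge. As $\lambda\ge1$, the product condition holds, and \cite[Theorem 2]{Sa} gives a total variation cut-off with bounded window. This last feature is the point of Theorem \ref{counter}, since non-negatively curved examples without separation cut-off already appear in \cite{ACM2}. For finite chains, with no curvature constraint, the two kinds of cut-off were distinguished by Hermon, Lacoin and Peres \cite{HLP}.

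\begin{rem}
We do not treat reducible spaces, nor the non-simply connected quotients missing from \eqref{list}, such as $PSU(n)$.
\end{rem}

By extraction of subsequences, Theorem \ref{main} can be proved one family at a time. With $\gamma:=e^{-r}$, it asserts that $\min p_t\to e^{-\gamma}$ when $\kappa d\,e^{-\lambda t}=\gamma$. In Section \ref{death} we replace the growing ball of \cite{ACM} by a shrinking Young diagram. This handles the spaces whose radial part is a Jacobi diffusion. Section \ref{typeA} deals with the unitary and spin families by counting dimensions, and Section \ref{oriented} with the remaining oriented Grassmannians. The last section proves Theorem \ref{counter}. The letters $C$ and $\eps$ stand for positive constants that may change from line to line and may depend on $\gamma$.

\section{A dual death process}\label{death}

This section expresses the separation through an absorption time, which is then estimated. For $k\ge1$ and $\theta,a,b>0$, consider on symmetric functions of $x\in[0,1]^k$ the Jacobi operator
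\[
L:=\sum_i\big[x_i(1-x_i)\partial_i^2+(a-(a+b)x_i)\partial_i\big]+2\theta\sum_{i\ne j}\frac{x_i(1-x_i)}{x_i-x_j}\,\partial_i .
\]
It is symmetric for the probability $\sigma(dx)\propto\prod_ix_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^{2\theta}dx$. Set
\[
\lambda:=a+b+2(k-1)\theta,\qquad m:=\frac{k(\lambda+1)(\lambda-\theta)}{\lambda-k\theta}.
\]
After scaling the metric, $L$ is the radial part of the Laplacian on the following spaces. This is the usual formula in terms of root multiplicities, see \cite[Ch.~II]{He2} and \cite[Ch.~X]{He1}.
\begin{equation}\label{table}
\begin{array}{l|ccc|cc}
M&\theta&a&b&\lambda&m\\\hline
\mathbb S^d\ \ (k=1)&1/2&d/2&d/2&d&d+1\\
\Gr_\beta(k,n)&\beta/2&\beta/2&\frac{\beta(n-2k+1)}2&\beta n/2&\frac{k(n-1)(\beta n+2)}{2(n-k)}\\
SO(2k)&1&1/2&1/2&2k-1&4k^2\\
SO(2k+1)&1&1/2&3/2&2k&4k^2-1\\
Sp(k)&1&3/2&3/2&2k+1&4k^2\\
Sp(k)/U(k)&1/2&1&1&k+1&k(2k+1)\\
SO(4k)/U(2k)&2&1&1&4k-2&2k(4k-1)\\
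SO(4k+2)/U(2k+1)&2&1&3&4k&(4k+1)(2k-1)\\\hline
\oGr(2,n)\ \ (k=2)&\frac{n-4}2&1&1&n-2&n(n-1)/2
\end{array}
\end{equation}
More precisely, there is a map $x$ from $M$ onto the unordered $k$-tuples of $[0,1]$ which sends the uniform law to $\sigma$, equals $(1,\dots,1)$ only at $o$, and satisfies $\Delta(f\circ x)=(Lf)\circ x$ for symmetric polynomials $f$. On $\Gr_\beta(k,n)$ the $x_i$ are the squared cosines of the principal angles $\vartheta_i$ with $o$. On the groups they are the $\cos^2(\vartheta_i/2)$, where the $\pm\vartheta_i$ are the eigenangles. On the quadric they are $\cos^2((\vartheta_1\pm\vartheta_2)/2)$. In every row but the last, $\theta\le2$, and $m\sim\kappa d$ and $\lambda\to\infty$ as $d\to\infty$.

\subsection{The intertwining}

Let $\mu=(\mu_1\ge\dots\ge\mu_k\ge0)$ be a Young diagram with $|\mu|$ boxes, and write $\mu\pm e_i$ for the addition or removal of a box in row $i$. Put
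\[
\ell_i:=\lambda+\mu_i-(i-1)\theta\ \ge\ \lambda/2+\mu_i .
\]
Let $\Omega_\mu$ be the Jack polynomial of parameter $1/\theta$, normalised by $\Omega_\mu(1,\dots,1)=1$. It is homogeneous of degree $|\mu|$ with non-negative coefficients, and $\Omega_{(J,\dots,J)}=(x_1\cdots x_k)^J$. The $\Omega_\mu$ form a basis of the symmetric polynomials. With $D_p:=\sum_ix_i^p\partial_i^2+2\theta\sum_{i\ne j}\frac{x_i^p}{x_i-x_j}\partial_i$, we use four classical identities (see \cite{St,La,Ka} and \cite[Ch.~12]{Fo}):
\begin{align}
D_2\Omega_\mu&=\sum_i\mu_i\big(\mu_i-1+2(k-i)\theta\big)\,\Omega_\mu,\label{J1}\\
\sum_i\partial_i\Omega_\mu&=\sum_iB_i(\mu)\Omega_{\mu-e_i},\qquad B_i(\mu):=(\mu_i+(k-i)\theta)\prod_{j\ne i}\frac{\ell_i-\ell_j-\theta}{\ell_i-\ell_j},\label{J2}\\
\Big(\sum_ix_i\Big)\Omega_\mu&=\sum_iA_i(\mu)\Omega_{\mu+e_i},\qquad A_i(\mu):=\prod_{j\ne i}\frac{\ell_i-\ell_j+\theta}{\ell_i-\ell_j},\label{J3}\\
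\sigma(\Omega_\mu)&=\prod_i\prod_{l=0}^{\mu_i-1}\frac{a+(k-i)\theta+l}{\lambda-(i-1)\theta+l}.\label{J4}
\end{align}
The coefficients $A_i$ and $B_i$ are non-negative, and vanish when $\mu\pm e_i$ is not a diagram.

Define $f_\mu:=\Omega_\mu/\sigma(\Omega_\mu)$. Let $(\mu(t))_{t\ge0}$ be the Markov process, with generator $Q$, which jumps from $\mu$ to $\mu-e_i$ at rate
\[
q_i(\mu):=(\ell_i-1)B_i(\mu).
\]
We write $\PP_J$ and $\EE_J$ when it starts from $(J,\dots,J)$. For $k=1$ this is the lines-of-descent dual of the Wright--Fisher diffusion, see \cite{GS}. Similar duals are known for the diffusions attached to $z$-measures \cite{Zh,Zh2}. The triangular action of $L$ on Jack polynomials is also classical \cite{BF}.

\begin{pro}\label{dual}
For all $\theta,a,b>0$, we have $e^{tL}f_\mu=\EE[f_{\mu(t)}\mid\mu(0)=\mu]$. If $M$ is in \eqref{table}, its spectral gap is $\lambda$, the minimum of $p_t(o,\cdot)$ is attained at $x=0$, and
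\[
p_t(o,\cdot)=\lim_{J\to\infty}\EE_J[f_{\mu(t)}]\circ x,\qquad 1-\fs_M(t)=\lim_{J\to\infty}\PP_J[\mu(t)=\emptyset].
\]
\end{pro}

\begin{proof}
We have $L=D_1-D_2+a\sum\partial_i-(a+b)\sum x_i\partial_i$, and $2D_1$ is the commutator $[\sum\partial_i,D_2]$. So \eqref{J1} and \eqref{J2} give
\[
L\Omega_\mu=-\lambda_\mu\Omega_\mu+\sum_iB_i(\mu)\big(a+(k-i)\theta+\mu_i-1\big)\Omega_{\mu-e_i},
\]
where $\lambda_\mu:=\sum_i\mu_i(\lambda+\mu_i-1-2(i-1)\theta)$. By \eqref{J4} this means $Lf_\mu=-\lambda_\mu f_\mu+\sum_iq_i(\mu)f_{\mu-e_i}$. Integration against $\sigma$ shows that $\sum_iq_i(\mu)=\lambda_\mu$. Thus $L$ acts on the $f_\mu$ as $Q$ does. Exponentiating on the finite set of subdiagrams of $\mu$ proves the first claim.

The probability densities $f_{(J,\dots,J)}\circ x$ concentrate at $o$, whence the formula for $p_t$. All the $f_\mu$ are non-negative, and all vanish at $0$ except $f_\emptyset=1$. This identifies the minimum. Finally, as $p_t(o,\cdot)$ is a function of $x$, the eigenvalues of $-\Delta$ are the $\lambda_\mu$. They increase with $\mu$, and $\lambda_{e_1}=\lambda$.
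\end{proof}

To follow the dual process, we use one explicit eigenfunction:
\[
G(\mu):=\prod_i\Big(1-\frac\theta{\ell_i}\Big),\qquad g:=G-G(\emptyset).
\]
For the parameters of \eqref{table}, each factor lies in $(0,1)$, and $G(\emptyset)=1-k\theta/\lambda$.

\begin{lem}\label{eigen}
We have $Qg=-\lambda g$ and, whenever $\mu-e_i$ is a diagram,
\begin{equation}\label{jump}
0<g(\mu)-g(\mu-e_i)=\frac{\theta\,G(\mu)}{(\ell_i-1)(\ell_i-\theta)}\le\frac{4\theta}{\lambda^2}.
\end{equation}
From any fixed initial diagram, $\Var[g(\mu(t))]\le4\theta\lambda^{-2}\,\EE[g(\mu(t))]$.
\end{lem}

\begin{proof}
Let $\varphi:=\sum_i(1-x_i)$, so that $L\varphi=-\lambda(\varphi-\sigma(\varphi))$. From \eqref{J3}, \eqref{J4} and $\sum_iA_i=k$,
\[
\sigma(f_\mu\varphi)=(b+(k-1)\theta)\sum_i\frac{A_i(\mu)}{\ell_i}=\frac{b+(k-1)\theta}{\theta}\,(1-G(\mu)).
\]
The second equality is the partial fraction expansion of $1-\prod_j(1-\theta/(z+\ell_j))$, evaluated at $z=0$. Since $\sigma(\varphi Lf_\mu)=\sigma(f_\mu L\varphi)$, we get $Qg=-\lambda g$.

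The increment in \eqref{jump} equals $\frac{\theta}{\ell_i(\ell_i-1)}\prod_{j\ne i}(1-\theta/\ell_j)$, and $\ell_i-1\ge\lambda/2$. Consequently the variance $V(t)$ satisfies
\[
V'+2\lambda V=\EE\sum_iq_i(\mu)\big(g(\mu)-g(\mu-e_i)\big)^2\le\frac{4\theta}{\lambda^2}\,\lambda\,g(\mu(0))e^{-\lambda t},
\]
where $\mu=\mu(t)$. It remains to integrate.
\end{proof}

\subsection{The absorption time}

The next bound implies \eqref{sphere}, and Theorem \ref{main} for all rows of \eqref{table} but the last.

\begin{pro}\label{rate}
There is a universal $C$ such that, for $M$ in \eqref{table} with $\theta\le2$ and $\lambda\ge2$,
\[
\sup_{t>0}\big|1-\fs_M(t)-(1-e^{-\lambda t})^m\big|\le C\,\frac{\ln\lambda}\lambda .
\]
\end{pro}

\begin{proof}
We may assume $\lambda$ large. Let $N:=g/g(e_1)$. We have $g(e_1)=\frac{\theta(\lambda-k\theta)}{\lambda(\lambda+1)(\lambda-\theta)}$, so $N(J,\dots,J)\to m$ as $J\to\infty$. The idea is that $N$ behaves like a number of independent particles dying at rate $\lambda$. By \eqref{jump}, its jumps are
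\[
\delta_i:=N(\mu)-N(\mu-e_i)=\frac{G(\mu)}{G(e_1)}\,\frac{\lambda(\lambda+1-\theta)}{(\ell_i-1)(\ell_i-\theta)} .
\]
Here $G\in[1/4,1]$, $|G(\mu)-G(e_1)|\le8|\mu|/\lambda^2$, $\ell_i\ge\lambda/2$ and $|\ell_i-\lambda|\le2|\mu|$. Hence $|\delta_i-1|\le C\min(1,|\mu|/\lambda)$. Adding boxes one at a time, we deduce that $N\ge\eps\min(|\mu|,\lambda)$, and that $N\ge3/2$ if $|\mu|\ge2$. In the latter case also $N-\delta_i\ge1$. Therefore, for $|\mu|\ge2$,
\begin{equation}\label{delta}
|\delta_i-1|\le C\min(1,N/\lambda),\qquad N-\max(1,\delta_i)\ge\eps N .
\end{equation}

Put $\rho:=1-e^{-\lambda s}$ and $h_s:=\rho^N$, so that $h_0$ is the indicator of $\emptyset$. Since $\sum_iq_i\delta_i=\lambda N$,
\[
(Q-\partial_s)h_s=\sum_iq_i\big[\rho^{N-\delta_i}-\rho^N-\delta_i(\rho^{N-1}-\rho^N)\big].
\]
This vanishes if $|\mu|\le1$. Otherwise, the bracket is the error made by interpolating $\delta\mapsto\rho^{N-\delta}$ linearly at $0$ and $1$. Its modulus is at most $\frac12\delta_i|\delta_i-1|\ln^2(\rho)\rho^{N-\max(1,\delta_i)}$. By \eqref{delta},
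\[
|(Q-\partial_s)h_s|\le C\min(\lambda N,N^2)\ln^2(\rho)\,\rho^{\eps N}\le C\min(\lambda|\ln\rho|,1).
\]
The integral of the last bound over $s>0$ is at most $C\ln(\lambda)/\lambda$. Differentiating $s\mapsto\EE_J[h_{t-s}(\mu(s))]$, we see that $\PP_J[\mu(t)=\emptyset]$ and $h_t(J,\dots,J)$ differ by at most this amount. Let $J\to\infty$.
\end{proof}

We record a consequence for Section \ref{oriented}.

\begin{lem}\label{level}
Assume $\theta\le2$, $\lambda\to\infty$ and $me^{-\lambda t}\to\gamma$. There is $\eps>0$ such that, for $\lambda$ large and $1\le j\le\sqrt\lambda$, we have $\liminf_J\PP_J[|\mu(t)|=j]\ge(\eps/j)^j$.
\end{lem}

\begin{proof}
Define $s$ by $e^{\lambda s}=Bj$, with $B$ a large constant. As $m\ge\lambda$, eventually $s<t$. For large $J$, the variable $N(\mu(t-s))$ has mean at least $\gamma Bj/2$ and variance at most $C$ times its mean. Since $N\le C|\mu|$, Chebyshev's inequality gives $\PP_J[|\mu(t-s)|\le j]\le e^{-\gamma}/3$ for a suitable $B$. On the other hand $\PP_J[\mu(t)=\emptyset]\ge2e^{-\gamma}/3$ by Proposition \ref{rate}. So the level $j$ is entered during $(t-s,t]$ with probability at least $e^{-\gamma}/3$. The total rate there is $\lambda_\mu\le\lambda j+j^2\le\lambda(j+1)$, so the process then stays put for a time $s$ with probability at least $(Bj)^{-j-1}$.
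\end{proof}

\subsection{The quadric}

For $\oGr(2,n)$ the parameter $\theta$ is of order $\lambda$, and the particles need two steps to die.

\begin{pro}
Theorem \ref{main} holds for $\oGr(2,n)$.
\end{pro}

\begin{proof}
Here $\lambda=2\theta+2=n-2$ and $e^{\lambda t}=\lambda\ln(n)/\gamma$. Take $J\ge n^2$ so large that $\PP_J[\mu(t)=\emptyset]$ is within $1/n$ of its limit. Let $u:=\mu_1-\mu_2$ and $v:=\mu_2$ count the columns of heights one and two. The rates are
\[
q_1=u\Big(1+\frac v{u+\theta}\Big)(\lambda+u+v-1),\qquad q_2=v\Big(2-\frac u{u+\theta}\Big)\Big(\frac\lambda2+v\Big).
\]
So, once $|\mu|\le n$, each column loses a box at a rate $\lambda+O(|\mu|)$.

Define $t_0$ by $e^{\lambda t_0}=\ln n$. We have $\lambda_\mu\ge\mu_1(\lambda-1+\mu_1)$ and $\mu_1\ge|\mu|/2$. By Jensen's inequality, $w(s):=\EE_J|\mu(s)|/2$ satisfies $2w'\le-w(\lambda-1+w)$, whence $w(s)\le(\lambda-1)/(e^{(\lambda-1)s/2}-1)$. It follows that
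\begin{equation}\label{small}
\EE_J|\mu(t_0)|\le\frac{Cn}{\sqrt{\ln n}},\qquad\EE_J\int_{t_0}^\infty|\mu(s)|\,ds\le\frac C{\sqrt{\ln n}} .
\end{equation}
By Lemma \ref{eigen}, $\ln(n)\,G(\mu(t_0))\to1$ in probability. Moreover
\[
G=\frac{\theta+2+\mu_1}{\lambda+\mu_1}\cdot\frac{v+2}{\theta+2+v}\sim\frac{v+2}n\qquad\text{when }|\mu|=o(n).
\]
Hence, at time $t_0$ and in probability, $v\ln(n)/n\to1$ and $u/n\to0$.

Give each box present at time $t_0$ an independent standard exponential variable, and call the sum over a column its budget. The pair $(u,v)$ is realised by letting each column spend its budget, box after box, at its current rate. Put $z:=\lambda(t-t_0)=\ln(\lambda/\gamma)$ and $\epsilon:=\ln^{-1/4}n$. By \eqref{small}, outside an event of vanishing probability, $\mu(t)=\emptyset$ holds if all budgets are below $z-\epsilon$, and fails if one exceeds $z+\epsilon$. Given $\mu(t_0)$, the number of budgets exceeding $z\pm\epsilon$ is a sum of independent Bernoulli variables with vanishing parameters. Its mean $(v(1+z\pm\epsilon)+u)e^{-z\mp\epsilon}$ tends to $\gamma$ in probability. Thus $\PP_J[\mu(t)=\emptyset]\to e^{-\gamma}$.
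\end{proof}

\section{The unitary and spin families}\label{typeA}

For the spaces of this section $p_t$ stays bounded in the cut-off window, so its spectral expansion can be truncated. This way of obtaining profiles is in the spirit of Teyssier \cite{Te}. Let $Z$ be the reproducing kernel at $o$ of the first eigenspace, and $D=Z(o)$ the dimension of that space.

\begin{pro}\label{expZ}
Let $M$ be $SU(n)/SO(n)$, $SU(n)$ or $SU(2n)/Sp(n)$, and let $2d\,e^{-\lambda t}=\gamma$. Then $\min Z\sim-2d$ and
\[
\big\|p_t(o,\cdot)-\exp(e^{-\lambda t}Z)\big\|_\infty\longrightarrow0 .
\]
In particular Theorem \ref{main} holds for these spaces.
\end{pro}

By the Cartan--Helgason theorem \cite[Ch.~V]{He2}, $L^2(M)$ is, for simply connected $M$, the sum of pairwise inequivalent irreducible spaces $V_\mu$. They are indexed by the combinations $\mu=\sum n_h\omega_h$, $n_h\in\mathbb Z_+$, of the fundamental spherical weights. On $V_\mu$ the eigenvalue is $\lambda_\mu=\langle\mu,\mu+2\varrho\rangle$, where $2\varrho$ is the sum of the positive restricted roots. If $d_\mu$ and $Z_\mu$ are the dimension and the reproducing kernel at $o$ of $V_\mu$, then $|Z_\mu|\le d_\mu$ and $p_t(o,\cdot)=\sum e^{-\lambda_\mu t}Z_\mu$.

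The three spaces above have root system $A_{n-1}$, with multiplicity $\beta=1,2,4$. They consist of the matrices $gg^T$, $g$ and $g\mathsf Jg^T$, with $g$ special unitary and $\mathsf J$ the standard symplectic matrix. The space $V_{\omega_h}$, $1\le h<n$, is generated by a minor (for $\beta=4$, a Pfaffian) of degree $h$ in the entries, and $V_{\omega_{n-h}}$ is its complex conjugate. The first eigenspace is $V_{\omega_1}\oplus V_{\omega_{n-1}}$, so $D\sim\beta n^2\sim2d$. For $h\le n/2$,
\begin{equation}\label{fund}
\lambda_{\omega_h}=\lambda\,\frac{h(n-h)}{n-1},\qquad d_{\omega_h}\le\binom{2n}{2h}\le\Big(\frac{en}h\Big)^{2h}.
\end{equation}
On $Spin(n)$, the fundamental weights given by exterior powers also satisfy \eqref{fund}. The one or two spin weights have $\lambda_\omega=\lambda n/8$ and $d_\omega\le2^n$.

\begin{lem}\label{tail}
On these four families, if $2d\,e^{-\lambda t}=\gamma$ and $n$ is large, then $\sum_{\lambda_\mu\ge A\lambda}d_\mu e^{-\lambda_\mu t}\le Ce^{-A}$ for all $A\ge0$.
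\end{lem}

\begin{proof}
It suffices to bound the full sum at time $s:=t-1/\lambda$. A product of highest weight functions is a non-zero highest weight function. Hence $d_\mu\le\prod_h\binom{d_{\omega_h}+n_h-1}{n_h}$. Dominant weights have non-negative inner products, so $\lambda_\mu\ge\sum n_h\lambda_{\omega_h}$. Therefore
\[
\sum_\mu d_\mu e^{-\lambda_\mu s}\le\prod_h\big(1-e^{-\lambda_{\omega_h}s}\big)^{-d_{\omega_h}}\le\exp\Big(2\sum_hd_{\omega_h}e^{-\lambda_{\omega_h}s}\Big).
\]
We have $e^{-\lambda s}\le C/n^2$, and $n^{h/n}=(n/h)^{h/n}h^{h/n}\le2\sqrt h$ for $h\le n/2$. So the term of index $h\le n/2$ is at most $(Cn^{h/n}/h)^{2h}\le(C/h)^h$. The spin terms are at most $2^n(C/n^2)^{n/8}$.
\end{proof}

The representations of $Spin(n)$ which do not factor through $SO(n)$ have $\lambda_\mu\ge\lambda n/8$. So the heat kernels of the two groups differ uniformly by $o(1)$, and Theorem \ref{main} for $Spin(n)$ follows from the case of $SO(n)$.

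\begin{proof}[Proof of Proposition \ref{expZ}]
In radial coordinates, $Z=D\,\mathrm{Re}(\tau)/n$, where $\tau=\sum_{l=1}^ne^{i\vartheta_l}$ and $\sum\vartheta_l\in2\pi\mathbb Z$. Taking all angles equal to $2\pi\lfloor n/2\rfloor/n$ gives $\min Z\sim-D$. Under the uniform law, $\tau$ is invariant under multiplication by $e^{2i\pi/n}$. After an independent uniform rotation the angles form the circular $\beta$-ensemble, so $\EE|\tau|^{2j}\to j!(2/\beta)^j$ for each $j$, by \cite{JM}. Hence all the moments of $Z/\sqrt D$ converge to those of a standard Gaussian variable.

Identify $\omega_h$ with $e_1+\dots+e_h$ in $\RR^n/\RR(1,\dots,1)$. The quotient $\ell^1$ norm of a dominant weight is $|\mu|=\sum n_h\min(h,n-h)$. Let $\cP_j$ be the span of the products of at most $j$ first eigenfunctions. Then $\cP_j=\bigoplus_{|\mu|\le j}V_\mu$. Indeed, products of minors give one inclusion. For the other, the restricted weights of the first eigenspace have norm at most $1$, so those of $\cP_j$ have norm at most $j$.

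Fix $j\ge1$. The reproducing kernel of $\cP_j$ at $o$ is $K_j:=\sum_{|\mu|\le j}Z_\mu$. Compare it with $H:=D^{j/2}\mathrm{He}_j(Z/\sqrt D)/j!\in\cP_j$, where $\mathrm{He}_j$ is the monic Hermite polynomial. Both $H(o)$ and $\|H\|_2^2$ are equivalent to $D^j/j!$, and $\dim\cP_j\le\binom{D+j}j\sim D^j/j!$. Thus
\[
\|K_j-H\|_2^2=\dim\cP_j-2H(o)+\|H\|_2^2=o(D^j).
\]
By homogeneity of $M$, $\|f\|_\infty^2\le\dim(\cP_j)\|f\|_2^2$ on $\cP_j$, so $\|K_j-H\|_\infty=o(D^j)$. Since $|Z|\le D$ and $|K_{j-1}|=O(D^{j-1})$, we get uniformly on $M$
\[
\sum_{|\mu|=j}Z_\mu=\frac{Z^j}{j!}+o(D^j).
\]
For $|\mu|=j$ we have $\lambda_\mu=\lambda(j+O(1/n))$, by \eqref{fund} and $\langle\omega_1,\omega_1\rangle=O(\lambda/n)$. As $\lambda t=O(\ln n)$ and $De^{-\lambda t}\to\gamma$, the level $j$ contributes $(e^{-\lambda t}Z)^j/j!+o(1)$ to $p_t(o,\cdot)$. Finally $\lambda_\mu\ge\lambda|\mu|/2$ for all $\mu$, so Lemma \ref{tail} allows us to sum over $j$.
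\end{proof}

\section{Oriented Grassmannians}\label{oriented}

There remains $\oGr(k,n)$ with $3\le k\le n/2$. When $k$ is small with respect to $n$, the part of the heat kernel which is odd under change of orientation need not be small. We show that it does not affect the minimum asymptotically.

Tangent vectors are $(n-k)\times k$ matrices, and we use their Hilbert--Schmidt norm. The Ricci curvature is then $n-2$, and $\Delta=4L$ on functions of $x$. In particular $\Gr_1(k,n)$ has gap $2n$. Represent oriented planes by $n\times k$ orthonormal frames. Up to left and right multiplication by $SO(k)$, we have $o^Ty=\mathrm{diag}(c)$ with $c_1\ge\dots\ge c_{k-1}\ge|c_k|$. We write $c_i=\cos\vartheta_i$ and $|c|^2=\sum c_i^2$, and we have $x_i=c_i^2$. The heat kernel $\wi p_t(o,y)$ of $\oGr(k,n)$ is a function $\wi p_t(c)$, invariant under permutations and under even numbers of sign changes. The kernel $p_t(c)$ of $\Gr_1(k,n)$ is its average over the sign of $c_k$. Throughout the section,
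\[
\kappa d\,e^{-2nt}=\gamma,\qquad\text{so that}\quad e^{-nt}\asymp(nk)^{-1/2}.
\]

\begin{pro}\label{or}
We have $\liminf_n\min\wi p_t\ge e^{-\gamma}$.
\end{pro}

We know that $\min\wi p_t\le\wi p_t(0)=p_t(0)=\min p_t\to e^{-\gamma}$, and Lemma \ref{odd} shows that the gap is still $2n$. So this proposition ends the proof of Theorem \ref{main}.

We rely on Hamilton's inequality \cite{Ha}. On a compact manifold with parallel Ricci tensor and non-negative sectional curvature, any positive solution $(w_s)_{s>0}$ of the heat equation satisfies
\begin{equation}\label{ham}
\nabla^2\ln w_s\ge-\frac1{2s}.
\end{equation}

\begin{lem}\label{lip}
On $\oGr(k,n)$, such a solution satisfies $\|\nabla\ln w_s\|_{\rm op}\le Cne^{-(n-2)s}$ for $s\ge1/n$.
\end{lem}

\begin{proof}
Unit tangent matrices of rank one generate $2\pi$-periodic geodesics. A $2\pi$-periodic function with $f''\ge-n/2$ has $|f'|\le\pi n$. So \eqref{ham} gives $\|\nabla w_{1/n}\|_{\rm op}\le\pi n\,w_{1/n}$. By the Bochner--Weitzenb\"ock formula, $\nabla w_s$ is $e^{-(n-2)(s-1/n)}$ times the expectation of $\nabla w_{1/n}$, transported back along a Brownian path of duration $s-1/n$. Parallel transport preserves the operator norm, and the claim follows.
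\end{proof}

\begin{lem}\label{odd}
For $n$ large, the gap of $\oGr(k,n)$ is $2n$ and, with $C$ independent of $k$,
\[
|\wi p_t(c)-p_t(c)|\le\binom nke^{-k(n-k)t}\,|c_1\cdots c_k|\,\exp(C\sqrt n\,|c|).
\]
\end{lem}

\begin{proof}
The Pl\"ucker coordinate $\phi(y):=\det(o^Ty)=c_1\cdots c_k$ has eigenvalue $k(n-k)$ and mean square $1/\binom nk$. The product rule gives
\[
\Delta(\phi f(x))=\phi\,\big(4L'f-k(n-k)f\big)(x),
\]
where $L'$ is obtained from $L$ by changing $a=1/2$ into $a=3/2$. So the odd eigenvalues are at least $k(n-k)\ge2n$. Let $f'_\mu$ be the normalised Jack polynomials attached to $L'$. The signed densities $\binom nk\phi f'_{(J,\dots,J)}$ converge to the odd part of $\delta_o$. Hence
\[
\wi p_t-p_t=\binom nke^{-k(n-k)t}\,\phi\,\lim_{J\to\infty}w_t^J,\qquad w^J_s:=e^{4sL'}f'_{(J,\dots,J)} .
\]
By Proposition \ref{dual}, $w^J_t(0)\le1$. Now $4L'$ is the Laplacian of $\oGr(k,n+2)$ acting on functions of the squared cosines of the principal angles with a fixed $(k+2)$-plane. Varying one angle is a unit speed motion of rank one. So Lemma \ref{lip} gives $|\partial_{\vartheta_i}\ln w_t^J|\le C\sqrt{n/k}$, and $\ln w^J_t\le C\sqrt{n/k}\sum|c_i|\le C\sqrt n\,|c|$.
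\end{proof}

From now on, $c$ is a point where $\wi p_t$ is minimal, so that $\wi p_t(c)\le1$. Up to subsequences, either $k\to\infty$ or $k$ is constant.

\subsection{When the rank diverges}

Let $z:=\sqrt{n/k}\,|c_k|$. Changing the sign of $c_k$ moves $\vartheta_k$ by at most $\pi|c_k|$, so Lemma \ref{lip} yields
\begin{equation}\label{up}
p_t(c)\le e^{Cz}.
\end{equation}
For $|\mu|=j$ we have $\Omega_\mu(x)\ge c_k^{2j}$, and \eqref{J4} gives $\sigma(\Omega_\mu)\le((k+2j)/n)^j$. Proposition \ref{dual} and Lemma \ref{level}, used at time $4t$, give
\[
p_t(c)\ge\Big(\frac{\eps\,kz^2}{j(k+2j)}\Big)^j,\qquad1\le j\le\sqrt{n/2}.
\]
Suppose $z\to\infty$ along a subsequence. The choice $j=\lceil z\rceil$ is allowed, since $z\le\sqrt{n/k}$. It makes the ratio in parentheses diverge, which contradicts \eqref{up}. So $z$ is bounded, and by \eqref{up} so is $p_t(c)$.

Next, $f_{e_1}=n|c|^2/k^2$, so Lemma \ref{level} with $j=1$ implies $|c|^2\le Ck^2/n$. Then $|c_1\cdots c_k|\le(Ck/n)^{k/2}$, and Lemma \ref{odd} gives
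\[
|\wi p_t(c)-p_t(c)|\le\Big(C\,\frac nk\,(nk)^{-\frac12+\frac k{2n}}\sqrt{\frac kn}\Big)^k=\Big(\frac{C(nk)^{k/2n}}k\Big)^k\le\Big(\frac{C}{\sqrt k}\Big)^k\longrightarrow0,
\]
where we used $(nk)^{k/2n}\le n^{k/n}\le2\sqrt k$. Proposition \ref{or} follows in this case.

\subsection{When the rank is fixed}

Constants may now depend on $k$. Assume first that $n|c|^2$ stays bounded. By the invariance under even sign changes, $0$ is a critical point of $\wi p_t(\cdot)$. Segments in the variables $\vartheta$ are geodesics, so \eqref{ham} gives $\wi p_t(c)\ge\wi p_t(0)\exp(-C|c|^2/t)$. As $nt\to\infty$, this lower bound tends to $e^{-\gamma}$.

It remains to exclude $n|c|^2\to\infty$. We show that it would force $\wi p_t(c)\to\infty$.

\smallskip\noindent$\bullet$ \emph{Concentration.} The function $S(y):=\|o^Ty\|_{\rm HS}^2$ satisfies $\Delta S=2k^2-2nS$ and $|\nabla S|^2\le4S$. Hence $\Delta S^j=-2njS^j+O(S^{j-1})$ for each integer $j\ge1$. By induction on $j$, a Brownian motion $Y$ started from $y$ satisfies
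\begin{equation}\label{mom}
\EE[S(Y_s)^j]\sim\big(S(y)e^{-2ns}\big)^j\qquad\text{whenever}\quad nS(y)e^{-2ns}\to\infty .
\end{equation}
Write $t=B/n+2s$, with a constant $B$ to be chosen, and set $\alpha:=e^{-ns}\asymp n^{-1/4}$. Let $U:=o^Tw$, where $w$ is a uniformly chosen oriented frame of the position at time $s$ of a Brownian motion started from $o$. By \eqref{mom}, $\|U/\alpha\|_{\rm HS}^2\to k$ in every $L^j$. Also $\EE\det(U/\alpha)=e^{k^2s}\to1$. A matrix with squared norm $k$ has determinant at most $1$, with equality only on $SO(k)$. As the law of $U$ is $SO(k)$-invariant, $U/\alpha$ converges in law to the Haar measure of $SO(k)$.

\smallskip\noindent$\bullet$ \emph{A lower bound at time $2s$.} The first $l$ rows of a uniform $n\times k$ frame have density
\[
\rho_l(W)=c_{n,l}\det(I-W^TW)^{(n-l-k-1)/2}\quad\text{on }\{\|W\|_{\rm op}<1\},\qquad c_{n,l}\sim(n/2\pi)^{kl/2},
\]
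see \cite[Ch.~7]{Ea}. Let $y$ be such that $o^Ty=\Gamma:=\mathrm{diag}(c')$, with $c'$ ordered as above and $c'_1\le1/2$. For a uniform frame $w$, the $2k\times k$ matrix $(o,y)^Tw$ has density $\det(\Sigma)^{-k/2}\rho_{2k}(\Sigma^{-1/2}\,\cdot\,)$, where $\Sigma:=\left(\begin{smallmatrix}I&\Gamma\\\Gamma&I\end{smallmatrix}\right)$. Let $V$ be an independent copy of $U$, and let $W$ be obtained by stacking $U$ above $V$. The semigroup property reads
\[
\wi p_{2s}(c')=\EE\Big[\frac{\det(\Sigma)^{-k/2}\rho_{2k}(\Sigma^{-1/2}W)}{\rho_k(U)\rho_k(V)}\Big].
\]
Restrict the expectation to the event where $U/\alpha$ and $V/\alpha$ are within $1/(6k)$ of $I$ in operator norm. Its probability is bounded below. Since $n\alpha^4=O(1)$, the logarithm of the ratio on this event is
\[
-\frac n2\tr\big(W^T(\Sigma^{-1}-I)W\big)+O(1)\ \ge\ n\tr(U^T\Gamma V)-C_0\,n\alpha^2c_1'^2-O(1),
\]
where $C_0\ge1$ depends only on $k$. Because $k\ge3$, we have $\tr\Gamma\ge c_1'$, and so $\tr(U^T\Gamma V)\ge\alpha^2c'_1/2$. We obtain
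\begin{equation}\label{low}
c_1'\le\frac1{4C_0}\quad\Longrightarrow\quad\wi p_{2s}(c')\ge\eps\exp(n\alpha^2c_1'/4).
\end{equation}

\noindent$\bullet$ \emph{Conclusion.} We have $\wi p_t(c)=\EE[\wi p_{2s}(c')]$, where $c'$ is the position at time $B/n$ of the motion started from $c$. By \eqref{mom}, $|c'|/|c|\to e^{-B}$ in probability. Choose $B$ with $\sqrt k\,e^{-B}<1/(4C_0)$. With probability tending to $1$, \eqref{low} applies and $n\alpha^2c_1'\ge\eps\sqrt n\,|c|\to\infty$. Thus $\wi p_t(c)\to\infty$, contradicting $\wi p_t(c)\le1$. Proposition \ref{or} and Theorem \ref{main} are proved.\qed

\section{On the insufficiency of curvature}\label{curv}

We turn to Theorem \ref{counter}. The prescribed profile is first produced by an Ornstein--Uhlenbeck process reflected in an elongated convex body, and then transferred to hypersurfaces. Both steps use Wang's Harnack inequality \cite{Wa}, \cite[Section 5.6]{BGL}. If a diffusion semigroup satisfies $|\nabla P_sf|\le e^{-Ks}P_s|\nabla f|$ with $K>0$, then for $f\ge0$ and $p>1$,
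\begin{equation}\label{wang}
(P_sf(x))^p\le P_s(f^p)(z)\,\exp\Big(\frac{pK\,\mathrm{dist}(x,z)^2}{2(p-1)(e^{2Ks}-1)}\Big).
\end{equation}

\subsection{A reflected Ornstein--Uhlenbeck process}

On $\RR^n$, let $A$ be the diagonal matrix with entries $\alpha_i:=1+i/(100n)$. The generator $\Delta-\langle Ax,\nabla\rangle$ has a Gaussian invariant law $\nu$. For a convex body $\cK$, denote by $p_t^\cK$ the density, with respect to $\nu(\cdot|\cK)$, of the process reflected in $\cK$. Set
\[
T:=10^5n,\qquad\eta:=10^{-5}/2 .
\]

\begin{pro}\label{OU}
There are convex bodies $\cK\subset\RR^n$ such that $\min p^\cK_{u(T+2)}\to1-F(u)$ as $n\to\infty$, for all $u\in[1,1+\eta]$.
\end{pro}

\begin{proof}
$\bullet$ \emph{An exponential sum.} Let $\cN$ be the birth process on $\{0,\dots,n\}$ which starts from $0$ and jumps from $i-1$ to $i$ at rate $\alpha_i$. For $s\in[0,1/2]$, the law of large numbers gives $\cN(sn+O(1))/n\to v(s):=100(e^{s/100}-1)<1$. Choose a continuous non-increasing $w$ on $[0,1]$ with $w(1)=0$ and $e^{-w(v(s))}=1-F(1+10^{-5}s)$ for $s\in[0,1/2]$. The function $h(t):=\EE[w(\cN(t)/n)]$ is non-negative and non-increasing on $\RR_+$, and
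\begin{equation}\label{hlim}
\exp\big(-h((u-1)T+O(1))\big)\longrightarrow1-F(u).
\end{equation}
Moreover $h$ is a combination, with non-negative weights of sum $w(0)$, of the functions
\[
\PP[\cN(t)<j]=\sum_{i\le j}e^{-\alpha_it}\prod_{l\le j,\ l\ne i}\frac{\alpha_l}{\alpha_l-\alpha_i},\qquad1\le j\le n .
\]
Each product has modulus at most $(200n)^{j-1}/((i-1)!(j-i)!)\le e^{400n}$. So $h(t)=\sum_ia_ie^{-\alpha_it}$ with $|a_i|\le w(0)e^{400n}$.

\smallskip\noindent$\bullet$ \emph{The body.} Define $x^+_i:=(|a_i|e^{\alpha_iT}/\alpha_i)^{1/2}$ and $x^-_i:=-\mathrm{sgn}(a_i)x_i^+$. For large $n$ we have $|x^\pm|\le e^{0.51T}$. For $t\ge T$,
\begin{equation}\label{bil}
\langle x^+,Ae^{-tA}x^-\rangle=-h(t-T),\qquad\langle x^\pm,Ae^{-tA}x^\pm\rangle\ge0 .
\end{equation}
Let $\cK_0$ be the closed convex hull of $\{e^{-sA}x^\pm:s\ge0\}$, which contains $0$. With $R:=e^{0.4T}$, let $\cK$ and $\cK'$ be its closed neighbourhoods of radii $R$ and $R/2$. The flow $e^{-sA}$ maps each of these three sets into itself, and $\nu(\cK)\to1$.

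Let $m_t$ be the density of the free process with respect to $\nu$. Mehler's formula gives, uniformly over $x,y\in\cK$ and $t\ge T$,
\[
\ln m_t(x,y)=\langle x,Ae^{-tA}y\rangle+O\big(e^{-2T}(n+|x|^2+|y|^2)\big)=\langle x,Ae^{-tA}y\rangle+o(1).
\]
By \eqref{bil}, bilinearity and the monotonicity of $h$, the minimum of $\langle x,Ae^{-tA}y\rangle$ over $\cK_0\times\cK_0$ is $-h(t-T)$. Moving $x$ and $y$ by at most $R$ changes this form by $O(e^{-0.09T})$. Hence
\begin{equation}\label{free}
\min_{\cK'\times\cK'}m_t=e^{-h(t-T)}+o(1).
\end{equation}

\noindent$\bullet$ \emph{Starting from $\cK'$, reflection is negligible.} Let $t\in[T,2T]$ and $x\in\cK'$. The free process is $e^{-sA}x+\xi_s$, where $|\xi^i_s|\le2\sqrt2\sup_{[0,s]}|B^i|$ for a standard Brownian motion $B$. So it reaches $\partial\cK$ before time $t/2$ with probability at most $4n\exp(-R^2/(64nT))\le\exp(-e^{0.7T})$. Let $f_x$ and $g_x$ be the $\nu$-densities at time $t/2$ of the reflected and free processes. Then $\|f_x-g_x\|_1\le2\exp(-e^{0.7T})$.

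By synchronous coupling and convexity, both semigroups satisfy the hypothesis of \eqref{wang} with $K=1$. Take $p=3/2$ and integrate over $z\in\cK$. By duality, $\|f_x\|_3$ and $\|g_x\|_3$ are at most $\exp(Ce^{0.02T})$. With the inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/4}\|\cdot\|_3^{3/4}$, we get uniformly over $x,y\in\cK'$,
\[
\frac{p_t^\cK(x,y)}{\nu(\cK)}=\nu(f_xf_y)=\nu(g_xg_y)+o(1)=m_t(x,y)+o(1).
\]
So \eqref{free} also holds for $p^\cK_t$.

\smallskip\noindent$\bullet$ \emph{Other starting points.} Let $X$ be the reflected process started from $x\in\cK$. Since $e^{-sA}x\in\cK$, the reflection can only decrease $|X_s-e^{-sA}x|$, and It\^o's formula gives $\EE|X_1-e^{-A}x|^2\le2n$. The point $e^{-A}x$ is within $R/e$ of $\cK_0$, so $X_1\in\cK'$ with probability $1-o(1)$, uniformly in $x$. Using this in both variables of the symmetric kernel, we find for $t\in[T+2,2T]$,
\[
e^{-h(t-2-T)}-o(1)\ \le\ \min_{\cK\times\cK}p_t^\cK\ \le\ e^{-h(t-T)}+o(1).
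\]
We conclude with \eqref{hlim}.
\end{proof}

\subsection{From convex bodies to hypersurfaces}

The Gaussian weight is now replaced by a thin spherical fibre, a standard device in Bakry--\'Emery geometry (see Lott \cite{Lo}).

\begin{lem}\label{approx}
Fix $n$ and $\cK$. There are smooth closed strictly convex hypersurfaces $M^{(N)}$ with Ricci curvature at least $1/2$ such that, as $N\to\infty$, $\fs_{M^{(N)}}(t)\to1-\min p^\cK_t$ locally uniformly in $t>0$.
\end{lem}

\begin{proof}
Let $\chi\ge0$ be smooth and convex, zero on $\cK$, and larger than $1$ outside the $1/N$-neighbourhood of $\cK$. Put $\psi(x):=\langle x,Ax\rangle/N+\chi(x)$ and, for small $\epsilon>0$,
\[
M^{(N)}:=\big\{(x,z)\in\RR^n\times\RR^{N+1}:\ \Phi(x,z):=\epsilon^2\psi(x)+|z|^2=\epsilon^2\big\}.
\]
Its second fundamental form is the restriction of $\nabla^2\Phi/|\nabla\Phi|$. So all principal curvatures are at least $2\epsilon^2/(N|\nabla\Phi|)$, and $N$ of them are at least $2/|\nabla\Phi|$. As $|\nabla\Phi|^2\le4\epsilon^2+O(\epsilon^4)$, the Gauss equation bounds the Ricci curvature below by $1-1/N-O(\epsilon^2)$.

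The projection on $x$ maps $M^{(N)}$ onto $\{\psi\le1\}$ and is $1$-Lipschitz. Its fibres are spheres, whose radius $\epsilon\sqrt{1-\psi}$ is concave. By lifting segments, we see that it distorts distances by at most $(2+\pi)\epsilon$. The image of the volume has a density proportional to
\[
(1-\psi)^{(N-1)/2}\big(1-\psi+\epsilon^2|\nabla\psi|^2/4\big)^{1/2}.
\]
Therefore, if $\epsilon=\epsilon(N)$ vanishes fast enough, the curvature bound holds for large $N$, and $M^{(N)}$ converges to $(\cK,|\cdot|,\nu(\cdot|\cK))$ in the measured Gromov--Hausdorff sense.

Under such a convergence with a common lower Ricci bound, and even if the dimensions diverge, the heat flows started from converging points converge weakly (Gigli, Mondino and Savar\'e \cite{GMS}). The heat flow of the limit is our reflected process. The diameters being bounded, \eqref{wang} with $p=2$ bounds the heat kernels at any fixed time, uniformly in $N$. They are then equi-Lipschitz, because $\|\nabla P_sf\|_\infty\le\|f\|_\infty/\sqrt{2s}$ in non-negative curvature \cite[Section 4.7]{BGL}. Since $\nu(\cdot|\cK)$ has full support, the kernels converge uniformly, and so their minima converge. The convergence is locally uniform in $t$, as the functions involved are monotone and the limit is continuous.
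\end{proof}

For each $n$, take the body of Proposition \ref{OU}, and then $N$ so large that the error in Lemma \ref{approx} is below $1/n$ on $[T,2T]$. Let $M_n$ be the image of $M^{(N)}$ under the homothety of ratio $1/\sqrt2$. Its Ricci curvature is at least $1$, and Theorem \ref{counter} holds with $T_n:=(T+2)/2$.\qed

\begin{thebibliography}{99}\small
\bibitem{ACM} M. Arnaudon, K. Coulibaly-Pasquier, L. Miclo. On the separation cut-off phenomenon for Brownian motions on high dimensional spheres. \emph{Bernoulli} 30 (2024), 1007--1028. arXiv:2207.06052.
\bibitem{ACM2} M. Arnaudon, K. Coulibaly-Pasquier, L. Miclo. On the separation cut-off phenomenon for Brownian motions on high dimensional rotationally symmetric compact manifolds. arXiv:2409.19997.
\bibitem{BF} T. H. Baker, P. J. Forrester. The Calogero--Sutherland model and generalized classical polynomials. \emph{Comm. Math. Phys.} 188 (1997).
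\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BC} M. B\'en\'efice, K. Coulibaly-Pasquier. Cutoff in separation for compact harmonic manifold. arXiv:2601.14312.
\bibitem{C} K. Coulibaly-Pasquier. Cutoff in separation profile for the flat torus, sphere, and projective spaces. arXiv:2603.22997.
\bibitem{Ea} M. L. Eaton. \emph{Group Invariance Applications in Statistics}. IMS, 1989.
\bibitem{Fo} P. J. Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.
\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e. Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. London Math. Soc.} 111 (2015).
\bibitem{GS} R. C. Griffiths, D. Span\`o. Diffusion processes and coalescent trees. arXiv:1003.4650.
\bibitem{Ha} R. S. Hamilton. A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} 1 (1993).
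\bibitem{He1} S. Helgason. \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}. Academic Press, 1978.
\bibitem{He2} S. Helgason. \emph{Groups and Geometric Analysis}. Academic Press, 1984.
\bibitem{HLP} J. Hermon, H. Lacoin, Y. Peres. Total variation and separation cutoffs are not equivalent and neither one implies the other. \emph{Electron. J. Probab.} 21 (2016).
\bibitem{JM} T. Jiang, S. Matsumoto. Moments of traces of circular beta-ensembles. \emph{Ann. Probab.} 43 (2015).
\bibitem{Ka} K. W. J. Kadell. The Selberg--Jack symmetric functions. \emph{Adv. Math.} 130 (1997).
\bibitem{La} M. Lassalle. Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack. \emph{C. R. Acad. Sci. Paris} 310 (1990).
\bibitem{Lo} J. Lott. Some geometric properties of the Bakry--\'Emery--Ricci tensor. \emph{Comment. Math. Helv.} 78 (2003).
\bibitem{Me} P.-L. M\'eliot. The cut-off phenomenon for Brownian motions on compact symmetric spaces. \emph{Potential Anal.} 40 (2014). arXiv:1210.0480.
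\bibitem{Sa} J. Salez. Cutoff for non-negatively curved diffusions. arXiv:2501.01304.
\bibitem{SC} L. Saloff-Coste. Precise estimates on the rate at which certain diffusions tend to equilibrium. \emph{Math. Z.} 217 (1994).
\bibitem{St} R. P. Stanley. Some combinatorial properties of Jack symmetric functions. \emph{Adv. Math.} 77 (1989).
\bibitem{Te} L. Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.} 48 (2020).
\bibitem{Wa} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997).
\bibitem{Zh} Y. Zhou. Transition density of an infinite-dimensional diffusion with the Jack parameter. arXiv:2102.12681.
\bibitem{Zh2} \emph{Duality of an infinite-dimensional diffusion with the Jack parameter}. Preprint, arXiv:2612.08784.
\end{thebibliography}

\end{document}
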